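\documentclass[aps,prd,reprint,onecolumn]{revtex4-1}
\usepackage{bm}
\usepackage{amssymb,amsmath}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Hadron loops summed over all channels: renormalized mass shifts and finite mixing
in the charmed and charmed-strange spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hadron-loop mass shifts are often computed from a few channels, on the assumption that one
subtraction in the dispersion relation makes the others negligible. We analyze the sum over all
two-meson channels in the quark pair creation model, with relativistic kinematics, linear
confinement and spin-dependent forces. The coupling strength below an energy $E$ grows as $E^8$
for the standard vertex and as $E^3$ with a quark form factor, and both coefficients are obtained
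exactly. Five and two subtractions are therefore necessary and sufficient, respectively. With one
subtraction, the poles collapse onto the subtraction point as channels are added. For the vertex
with a form factor we determine the whole divergent part of the once-subtracted self-energy. Two
spin-independent counterterms, common to the charmed and charmed-strange spectra, remove it.
The $1^1P_1-1^3P_1$ and $2^3S_1-1^3D_1$ mixing amplitudes need no counterterm and have the
same finite limit for every smooth cutoff. For oscillator wave functions, the strengths of all
shells are generated by one elementary function.
\end{abstract}

\maketitle

\section{Introduction}

Several charmed and charmed-strange mesons are lighter than the potential model of Godfrey and
Isgur (GI)~\cite{GI} predicts. The best known case is the $D_{s0}^*(2317)$, which lies about
$160$~MeV below the calculated $1^3P_0$ level. Coupling to two-meson channels, long known to
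shift quarkonium levels~\cite{HTO}, offers an explanation~\cite{vBR}. Zhou and Xiao~\cite{ZX}
applied this idea to both spectra. They inserted the vertices of the quark pair creation (QPC)
model~\cite{QPC} in the once-subtracted dispersion relation of Pennington and Wilson~\cite{PW},
and kept the open and nearby closed channels. They obtained improved masses and widths for the
low-lying states, and a dynamical account of the $1^1P_1-1^3P_1$ mixing.

That calculation relies on the subtraction to suppress the infinitely many channels left out.
The same argument is used in current QPC studies of charmonium~\cite{DuanLiu,Bai,Sun}, and with
chiral vertices for the heavy-light mesons~\cite{NWZ}. It holds for each distant channel
separately, but their sum is another matter. Geiger and Isgur~\cite{GeigerIsgur} summed towers
of oscillator states in the flux-tube model and found that the unsubtracted shift does not
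converge for a pointlike pair. A quark form factor is often introduced to improve the
convergence~\cite{SBG,FS}. Lu, Anwar and Zou~\cite{LAZ} included loop mesons up to $2S$ in
bottomonium, found the form factor insufficient, and left the summation of all loops as an open
problem. Chen \emph{et al.}~\cite{CPRS} changed the vertex further, by damping pair creation far
from the parent meson. The known exact results are the loop theorems of Barnes and
Swanson~\cite{BS} and their extensions~\cite{CTB}. They give equal shifts within a multiplet and
no mixing between different $L$ or $S$, provided that the multiplets in the loop are degenerate.
They do not decide whether the mixing generated by nondegenerate multiplets has a finite sum.

Here we extend the scheme of Ref.~\cite{ZX} to the complete set of channels. We find the exact
growth of the total coupling strength, Eq.~(\ref{weyl}), which fixes the number of subtractions
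and shows that one is not enough, even with a form factor. For the vertex with a form factor we
then obtain every divergent term, Eq.~(\ref{main}). This yields a finite all-channel propagator
with two new constants for both spectra, and it shows that the two mixing amplitudes studied in
Ref.~\cite{ZX} are independent of these constants. No degeneracy is assumed and no energy
denominator is replaced by an average. To our knowledge these results are new. The tools are
standard ones of semiclassical analysis.

Section II defines the scheme and derives the growth law. Section III treats renormalization
and mixing. Section IV gives closed formulas for oscillator wave functions and the size of the
first omitted shell. Section V contains the conclusions and the limits of the analysis.

\section{The scheme}

For a finite orthonormal set of bare states $A$, the inverse propagator matrix of
Ref.~\cite{ZX} is
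\be\label{prop}
\mathbb{P}^{-1}(s)=m_{pot}^2-s-(s-s_0)\zeta(s),\qquad
\zeta(s)=-\frac1\pi\sum_{BC}\int\dd z\,\frac{\mathrm{Im}\Pi_{BC}(z)}{(z-s_0)(z-s)} .
\ee
Here $m_{pot}$ is the mass matrix of the potential model, and $s_0>0$ lies below the thresholds
and the squared bare masses. We use GeV units throughout.

The meson $A=q_1\bar q_2$ couples to $B=q_1\bar q_4$ and $C=q_3\bar q_2$ through the creation of
$q_3\bar q_4$. Let $\mu_i$ be the quark masses, $x_B=\mu_1/(\mu_1+\mu_4)$ and
$x_C=\mu_2/(\mu_2+\mu_3)$. With a suitable orientation of the relative momenta, the QPC
amplitude is $\mathcal{M}=\sqrt{8E_AE_BE_C}\,h$, where $E_A=\sqrt s$ and
\be\label{amp}
h^A_{BC}(\bm P)=\int\dd^3q\;\psi_B^\dagger(\bm q+x_B\bm P)\,\psi_C^\dagger(\bm q+x_C\bm P)\,
\psi_A(\bm q)\,v(\bm q+\bm P),\qquad v(\bm k)=gF(k)\,\bm k\cdot\bm\chi .
\ee
The wave functions include spin, and the $\chi_i$ are the Cartesian triplet states of the pair.
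In the convention of Ref.~\cite{ZX}, $g^2=\gamma^2/12\pi$ for each created flavor. Flavors
contribute additively, so we treat one at a time. The standard vertex has $F=1$. By a form
factor we mean a real radial $F$ that is smooth and decreases, with all its derivatives, faster
than any power. We assume the same smoothness and decrease for $\psi_A$.

Define the strength below the energy $E$ by
\be\label{strength}
\cN_{AA'}(E)=\sum_{BC}\int\dd^3P\;h^{A*}_{BC}\,h^{A'}_{BC}\;\theta(E-E_B-E_C),\qquad
E_X=\sqrt{M_X^2+P^2},
\ee
where $X=B,C$. Then $\mathrm{Im}\Pi(E^2)=-2\pi E\,\dd\cN/\dd E$, and
\be\label{zeta}
\zeta(s)=\int\dd\cN(E)\,\frac{4E^2}{(E^2-s_0)(E^2-s)} .
\ee

To sum over all channels one must specify the towers of loop mesons. We take all eigenstates of
strictly positive mass operators of the form
\be\label{mass}
M_X=K_X(\bm p)+br+\tfrac12\{n_i(\bm r),T_{X,i}(\bm p)\}+U_X,\qquad
\bm n(\bm r)=\frac{\bm r}{\sqrt{1+r^2}} .
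\ee
The function $K_X$ is the sum of the two quark energies $\sqrt{p^2+\mu_i^2}$ and a constant. The
$T_{X,i}$ are Hermitian spin matrices, bounded together with their derivatives. The Hermitian
operator $U_X$ may have any spin dependence, provided that $U_X(1+r)$ is bounded. This is the
structure of the GI Hamiltonian. Its long-range Thomas precession gives the $T$ term. The smeared
Coulomb, contact, tensor and vector spin-orbit forces belong to $U_X$, as do the corrections from
smearing and reordering the long-range terms. We neglect interactions between $B$ and $C$, as in
Ref.~\cite{ZX}, and flavor mixing by annihilation.

A sum rule shows why the channel sum needs care. Take $F=1$ and a fixed spatial state of $B$
with definite parity. Sum over spins, use the completeness of the states $C$, and change the
variable $\bm P$ to $\bm p=\bm q+x_B\bm P$. This gives
\be\label{sumrule}
\sum_{\mathrm{spins},\,C}\int\dd^3P\,|h^A_{BC}|^2
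=\frac{g^2}{x_B^5}\left[\langle p^2\rangle_B+(1-x_B)^2\langle q^2\rangle_A\right].
\ee
The strength attached to a meson $B$ thus increases with its excitation. We now show that, as
$E\to\infty$,
\be\label{weyl}
\cN(E)=c_8E^8\,[\one+o(1)]\quad(F=1),\qquad
\cN(E)=c_3E^3\,[\one+o(1)]\quad(\text{form factor}),
\ee
where
\be\label{coeff}
c_8=\frac{g^2}{4\pi b^3}\int_0^\infty
\frac{t^2\,\dd t}{\big[\sum_X\sqrt{1+(t+2x_X)^2}\,\big]^8},\qquad
c_3=\frac{g^2J}{48\pi^2b^3},\qquad J=\int\dd^3k\,k^2F^2(k).
\ee
It suffices to treat the diagonal element for an arbitrary normalized $\psi_A$, since the other
elements follow by polarization. The same remark applies in Section III.

We first write the channel sum as a norm. Let $\bm r_B$ and $\bm r_C$ be the internal
coordinates of the two mesons. Put $\bm R=\bm r_B$ and $\bm\rho=\bm r_B+\bm r_C$, and at fixed
$\bm P$ use the notation
\be
[\eta,\phi]=e^{i\bm P\cdot(x_B\bm r_B+x_C\bm r_C)}\,\eta(\bm R)\,\phi(\bm\rho),
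\ee
where $\phi$ carries the four quark spins. Fourier transformation of Eq.~(\ref{amp}) gives
\be\label{source}
h^A_{BC}=\langle\psi_B\psi_C|\Psi\rangle,\qquad \Psi=[1,\phi_P],\qquad
\phi_P(\bm\rho)=\int\frac{\dd^3q}{(2\pi)^3}\,e^{i\bm q\cdot\bm\rho}\,\psi_A(\bm q)\,v(\bm q+\bm P).
\ee
The modulus of $\Psi$ does not depend on $\bm R$, because the pair can be created anywhere. By
Parseval's identity,
\be\label{phinorm}
\|\phi_P\|^2=\frac{g^2}{(2\pi)^3}\int\dd^3q\,|\psi_A(\bm q)|^2\,|\bm q+\bm P|^2F^2(|\bm q+\bm P|).
\ee
With the operator $H=\sum_X\sqrt{M_X^2+P^2}$, Eq.~(\ref{strength}) becomes
\be
\cN(E)=\int\dd^3P\,\cN_P(E),\qquad \cN_P(E)=\|\theta(E-H)\Psi\|^2 .
\ee

Two estimates control this norm. The symbol $\lesssim$ will denote an inequality up to a constant
that depends only on the mass operators. For the first estimate we use Lieb's inequality,
$|\bm p|\,r+r\,|\bm p|\ge0$ in three dimensions~\cite{Lieb}. It implies
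$b\|r\psi\|\le\|(2|\bm p|+br)\psi\|$. Both $M_X-2|\bm p|-br$ and $[r_i,M_X]$ are bounded, and
$M_X$ has a bounded inverse. Hence
\be\label{moments}
\|r\psi\|\lesssim\|M_X\psi\|,\qquad
\|r\,r_i\psi\|\lesssim\|M_Xr_i\psi\|\lesssim\|r_iM_X\psi\|+\|\psi\|\lesssim\|M_X^2\psi\| .
\ee
In particular, an eigenvector of $H$ has an absolutely convergent overlap with $[\eta,\phi]$ for
every bounded $\eta$. Vectors that are not normalizable, such as $\Psi$, are understood through
these overlaps. Since $H\ge M_B$ and the two commute, Eq.~(\ref{moments}) gives
$\|(E+R)^2\theta(E-H)\|\lesssim E^2$ for $E\ge1$. Taking the adjoint,
\be\label{tail}
\big\|\theta(E-H)[\eta,\phi]\big\|^2\lesssim E^4\|\phi\|^2\int\dd^3R\,\frac{|\eta|^2}{(E+R)^4}.
\ee

For the second estimate, note that after the phase is removed from $[\eta,\phi]$ the internal
momenta act as
\be\label{momenta}
\bm p_B=x_B\bm P+\bm q-i\nabla_R,\qquad \bm p_C=x_C\bm P+\bm q,\qquad \bm q=-i\nabla_\rho .
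\ee
Also $|r_C-R|\le\rho$. The triangle inequality then gives
\be\label{rough}
\big\|(M_X-m_X)[\eta,\phi]\big\|\lesssim\sigma(\phi)\,\big(\|\eta\|+\|\nabla\eta\|\big),\qquad
m_X=2x_XP+bR,
\ee
where $\sigma(\phi)=\|\phi\|+\|\nabla\phi\|+\|\rho\phi\|$.

We can now take $E\to\infty$. For $F=1$ we hold $\bm u=\bm P/E\neq0$ fixed. With a form factor we
hold $\bm P$ fixed, so that the limiting value of $\bm u$ is zero. In both cases
$\sigma(\phi_P)/\|\phi_P\|$ stays bounded, unless $\phi_P=0$, when there is nothing to prove.
Throughout the paper, $\vartheta$ denotes a smooth function on $[0,\infty)$ with compact support,
with $0\le\vartheta\le1$ and $\vartheta=1$ on $[0,1]$. Split $\Psi$ into $\Psi_L=[\eta_L,\phi_P]$
and $[1-\eta_L,\phi_P]$, where $\eta_L=\vartheta(R/LE)$. By Eq.~(\ref{tail}),
\be\label{dom}
\cN_P(E)\lesssim E^3\|\phi_P\|^2,\qquad
\|\theta(E-H)(\Psi-\Psi_L)\|^2\lesssim E^3\|\phi_P\|^2/L .
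\ee

Fix $L$ and two real numbers $t_X$, and set $Q=\sum_Xt_XM_X/E$ and $Q_0=\sum_Xt_Xm_X/E$.
Duhamel's formula and Eq.~(\ref{rough}) give
\be
\|(e^{iQ}-e^{iQ_0})\Psi_L\|\le\int_0^1\dd t\,\|(Q-Q_0)e^{itQ_0}\Psi_L\|=O(1/E)\,\|\Psi_L\| ,
\ee
because $e^{itQ_0}$ only multiplies $\eta_L$ by a phase with gradient $O(1/E)$. The expectation
value of $e^{iQ}$ in $\Psi_L/\|\Psi_L\|$ is the joint characteristic function of the commuting
operators $M_B/E$ and $M_C/E$. By L\'evy's continuity theorem, their joint distribution tends to
that of the two quantities $2x_Xu+by$, where $\bm y=\bm R/E$ has a density proportional to
$\vartheta^2(y/L)$. The distribution of $H/E$ therefore tends to that of
\be
\varepsilon(u,y)=\sum_X\sqrt{u^2+(2x_Xu+by)^2} .
\ee
The surface $\varepsilon=1$ has zero volume in $\bm y$. Letting first $E\to\infty$ and then
$L\to\infty$, and using Eq.~(\ref{dom}), we obtain
\be\label{local}
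\frac{\cN_P(E)}{E^3\|\phi_P\|^2}\longrightarrow\int\dd^3y\;\theta\big(1-\varepsilon(u,y)\big).
\ee

The first bound in Eq.~(\ref{dom}), together with $\cN_P=0$ for $P>E/2$, allows us to integrate
this limit by dominated convergence. With a form factor the volume in Eq.~(\ref{local}) is
$\pi/6b^3$, and $\int\dd^3P\,\|\phi_P\|^2=g^2J/(2\pi)^3$. Their product is $c_3$. For $F=1$,
\be
\frac{\cN(E)}{E^8}\longrightarrow\frac{g^2}{(2\pi)^3}\int\dd^3u\,\dd^3y\;u^2\,\theta(1-\varepsilon),
\ee
and the substitution $by=tu$ gives $c_8$. This proves Eq.~(\ref{weyl}).

The exponents are the same for oscillator wave functions of width $\beta_X$ on linear Regge
trajectories, $M_X^2=d_XN_X+O(1)$, where $N_X$ counts the quanta. In that case
$\|r^2\psi\|\lesssim\|M_X^2\psi\|$ is the usual oscillator bound. The proof is repeated with
$M_X^2/E^2$ in $Q$ and $m_X^2=d_X(x_X^2P^2/\beta_X^2+\beta_X^2R^2)/2$, for which
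Eq.~(\ref{momenta}) gives $\|(M_X^2-m_X^2)\Psi_L\|=O(E)\|\Psi_L\|$.

A dispersion relation with $j$ subtractions in $s$ converges exactly when $\int\dd\cN/E^{2j}$
does. By Eq.~(\ref{weyl}), the condition is
\be\label{count}
j\ge5\quad(F=1),\qquad j\ge2\quad(\text{form factor}).
\ee
One subtraction fails in both cases. It also fails when it is made in the energy, as in
Ref.~\cite{Sun}, since the kernel again falls only as $E^{-2}$.

The effect on the poles is easily found. Add channels to Eq.~(\ref{prop}) in any order that
eventually includes each of them. Consider a compact region of the physical sheet, or of a sheet
reached by continuing finitely many channels, which avoids $s_0$ and the singularities of the
individual self-energies. There is an $E_1$, above the continued thresholds, such that the real
part of the kernel in Eq.~(\ref{zeta}) exceeds $2/E^2$ throughout the region for $E>E_1$. The
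finitely many channels with thresholds below $E_1$ give a bounded contribution. For the others,
every eigenvalue of the Hermitian part of $\zeta$ tends to $+\infty$ by Eq.~(\ref{weyl}). Hence
$\mathbb{P}^{-1}/(s-s_0)$ eventually becomes invertible, and no pole remains in the region.
On the other hand, $\mathbb{P}^{-1}(s_0)$ is positive definite, while $\mathbb{P}^{-1}(s_0+\delta)$
eventually becomes negative definite for any small $\delta>0$. Every eigenvalue must cross zero in
between. Thus one pole for each bare state converges to the subtraction point.

\section{Mixing mechanism}

Two bare states with the same $J^P$ mix through the off-diagonal element of
$M^2(s)=m_{pot}^2-(s-s_0)\zeta(s)$. The complex mixing angle obeys
\be\label{angle}
\tan2\theta(s)=\frac{2M^2_{12}(s)}{M^2_{11}(s)-M^2_{22}(s)} .
\ee
A second subtraction would introduce an arbitrary constant matrix, and $\theta$ would no longer be
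predicted. Equation~(\ref{weyl}) shows that the leading divergence cancels in
Eq.~(\ref{angle}), but a logarithmic divergence could remain. We therefore need the next term.
In this section the vertex has a form factor. The constants in all $O(\cdot)$ estimates at fixed
$\bm P$ then decrease faster than any power of $P$, so the estimates can be integrated
over $\bm P$.

We begin by refining Eq.~(\ref{rough}). For smooth $\eta$ of compact support,
\be\label{fine}
(H-2bR)\,\eta\Psi=\eta\Psi'+O(\|\nabla\eta\|),\qquad
\Psi'=[1,\phi^K]+\sum_i[n_i,\phi^i],
\ee
where the error is measured in norm, and
\begin{align}
\phi^K&=\big[K_B(\bm q+x_B\bm P)+K_C(\bm q+x_C\bm P)\big]\phi_P,\nonumber\\
\phi^i&=\big[T_{B,i}(\bm q+x_B\bm P)-T_{C,i}(\bm q+x_C\bm P)-b\rho_i\big]\phi_P .
\end{align}
Three observations establish Eq.~(\ref{fine}). In each we use Hardy's inequality,
$\|\eta/R\|\le2\|\nabla\eta\|$.

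(i) The operator $\sqrt{M_X^2+P^2}-M_X$ is a function of $M_X$ between $0$ and $P^2/2M_X$. By
Eq.~(\ref{moments}) it remains bounded when multiplied by $1+r_X$, as does $U_X$. Since
$(1+r_C)^{-1}\le(1+\rho)/(1+R)$, all these terms contribute $O(\|\eta/(1+R)\|)$.

(ii) We have
\be
|r_C-R+\bm n(\bm R)\cdot\bm\rho|+|\bm n(\bm r_C)+\bm n(\bm R)|\lesssim\frac{1+\rho^2}{1+R}.
\ee
This follows from Taylor's theorem when $R\ge\max(1,2\rho)$, and from the bound $2\rho+2$ on the
left side otherwise. We may therefore replace $b(r_C-R)$ by $-b\,\bm n(\bm R)\cdot\bm\rho$, and
$\bm n(\bm r_C)$ by $-\bm n(\bm R)$, with an error of the same size as in (i).

(iii) The functions $K_B$ and $T_{B,i}$ have bounded gradients. Dropping $-i\nabla_R$ from their
argument in Eq.~(\ref{momenta}) costs $O(\|\nabla\eta\|+\sum_i\|\nabla(n_i\eta)\|)$, and
$|\nabla n_i|\lesssim1/(1+R)$.

The terms that remain are those displayed in Eq.~(\ref{fine}).

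Next introduce a scale $\Lambda\ge1$, put $w=2bR/\Lambda$, and associate with a function $f(w)$
the vector
\be
\Phi[f]=f(w)\,\Psi+\Lambda^{-1}f'(w)\,\Psi' .
\ee
Apply Eq.~(\ref{fine}) to the first term. To the second apply Eq.~(\ref{rough}), together with
$0\le H-M_B-M_C\le2P$. Since $(wf)'=f+wf'$ and $\dd^3R\propto\Lambda^3w^2\dd w$, we find
\be\label{inter}
\frac H\Lambda\,\Phi[f]=\Phi[wf]+O\big(\Lambda^{-1/2}\|f\|_*\big),\qquad
\|f\|_*^2=\int_0^\infty\dd w\,w^2\big(|f'|^2+|f''|^2\big).
\ee
This extends to functions with $f=O(w^{-1})$ and $f',f''=O(w^{-2})$. Indeed, one may apply it to
$f(w)\vartheta(w/L)$ and let $L\to\infty$. The norm $\|\cdot\|_*$ converges, and so do the overlaps
with each eigenvector of $H$.

Use Eq.~(\ref{inter}) first for $f_1=(1+w)^{-1}$ and then for $f_2=(1+w)^{-2}$. Because
$\Phi[1]=\Psi$ and $\|(1+H/\Lambda)^{-1}\|\le1$, the result is
\be\label{resolvent}
(1+H/\Lambda)^{-2}\Psi=\Phi[f_2]+O(\Lambda^{-1/2}),\qquad \|\Phi[f_2]\|=O(\Lambda^{3/2}).
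\ee
Differentiating $e^{i(t-t')H/\Lambda}\Phi[e^{it'w}f_2]$ with respect to $t'$, and using
Eq.~(\ref{inter}) again, gives
\be\label{evol}
e^{itH/\Lambda}\Phi[f_2]=\Phi[e^{itw}f_2]+O\big((1+|t|)^3\Lambda^{-1/2}\big).
\ee
Now let $f$ be real and smooth, with compact support in $(0,\infty)$. The Fourier transform of
$f/f_2^2$ decreases rapidly, so we may integrate Eq.~(\ref{evol}) against it. Combining the result
with Eq.~(\ref{resolvent}), we have
\begin{align}
\langle\Psi|f(H/\Lambda)|\Psi\rangle&=\big\langle\Phi[f_2]\,\big|\,\Phi[f/f_2]\big\rangle+O(\Lambda)
\nonumber\\
&=\int\dd^3R\,\Big\{f(w)\|\phi_P\|^2+\frac{f'(w)}{\Lambda}
\Big[\langle\phi_P|\phi^K\rangle+\sum_in_i(\bm R)\langle\phi_P|\phi^i\rangle\Big]\Big\}+O(\Lambda).
\end{align}
The terms with $n_i$ vanish in the angular integration. They were the only ones to contain
spin-dependent forces. Integrating over $\bm P$, with $\bm k=\bm q+\bm P$, we arrive at
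\be\label{twoterm}
\int\dd\cN(E)\,f(E/\Lambda)=3c_3\Lambda^3\,\one\int_0^\infty w^2f\,\dd w
-6c_3\Lambda^2\,\cK\int_0^\infty wf\,\dd w+O(\Lambda),
\ee
where
\be\label{K}
\cK_{AA'}=\int\dd^3q\;\psi_A^\dagger(\bm q)\psi_{A'}(\bm q)\,\bar K(q),\qquad
\bar K(q)=\frac1J\int\dd^3k\,k^2F^2(k)\sum_XK_X\big((1-x_X)\bm q+x_X\bm k\big).
\ee
The function $\bar K$ depends only on $|\bm q|$ and contains no spin operator.

Let $\zeta_\Lambda(s)$ be the integral (\ref{zeta}) over all channels, with the smooth cutoff
$\vartheta(E/\Lambda)$ inserted. Its kernel is $4/E^2+O(E^{-4})$. By Eq.~(\ref{weyl}), the
integral of the second part converges, with an error $O(1/\Lambda)$. For the first part,
$I(\Lambda)=4\int\dd\cN\,\vartheta(E/\Lambda)/E^2$, we use Eq.~(\ref{twoterm}) with
$f=-4\vartheta'(w)/w$ and find
\be
\frac{\dd I}{\dd\Lambda}=12c_3\,\one\int_0^\infty\vartheta\,\dd w-\frac{24c_3}{\Lambda}\,\cK
+O(\Lambda^{-2}).
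\ee
Integration gives our main result,
\be\label{main}
\zeta_\Lambda(s)=12c_3\Big(\Lambda\int_0^\infty\vartheta\,\dd w\Big)\one
-24c_3\Big(\ln\Lambda+\int_1^\infty\vartheta\,\frac{\dd w}{w}\Big)\cK
+\zeta_{fin}(s)+O(1/\Lambda).
\ee
The finite part $\zeta_{fin}$ does not depend on $\vartheta$. To see this, apply
Eq.~(\ref{twoterm}) to $f=4(\vartheta_1-\vartheta_2)/w^2$ and divide by $\Lambda^2$. The
difference between the two cutoffs is exactly that of the explicit terms in Eq.~(\ref{main}), up
to $O(1/\Lambda)$. The cutoff does not alter the discontinuity below $E=\Lambda$, so
Eq.~(\ref{main}) also holds on the unphysical sheets. When several flavors are created, $c_3$ is
summed over them and $\cK$ is averaged with the weights $c_3$.

Two counterterms, proportional to $(s-s_0)\one$ and $(s-s_0)\cK$, thus give the all-channel
propagator
\be\label{ren}
\mathbb{P}^{-1}(s)=m_{pot}^2-s-(s-s_0)\big[\zeta_{fin}(s)+z_0\one+z_1\cK\big],
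\ee
with two real constants $z_0$ and $z_1$, however many bare states are included. The coefficient
$c_3$ does not depend on $\mu_1$ or $\mu_2$. For a common vertex and string tension, the same two
counterterms therefore serve the charmed and charmed-strange spectra. The imaginary part of the
self-energy is unchanged in every channel.

The consequences for mixing follow from Eq.~(\ref{K}). Neither $\one$ nor $\cK$ connects states of
different $L$ or different $S$. Hence
\be\label{mix}
\big[\zeta_\Lambda(s)\big]_{AA'}=\big[\zeta_{fin}(s)\big]_{AA'}+O(1/\Lambda)
\qquad\text{if } L_A\ne L_{A'}\ \text{or}\ S_A\neq S_{A'} .
\ee
This covers the $1^1P_1-1^3P_1$ and $2^3S_1-1^3D_1$ amplitudes. The difference of two diagonal
elements is likewise finite when the states share a radial wave function. For a $1P$ multiplet
with a common radial function, the function $\theta(s)$ of Eq.~(\ref{angle}) thus has a limit that
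is independent of the cutoff and of $z_0$ and $z_1$, wherever that equation determines it. The four
$1P$ poles depend on the single combination $z_0+z_1\cK_{1P}$. Once one mass has fixed it, the
other masses and the widths involve no further constant.

For degenerate loop multiplets these off-diagonal elements and differences vanish~\cite{BS}.
Equation~(\ref{main}) shows that they stay finite when every multiplet in both towers is split.

Radial mixing behaves differently. Each $K_X$ is strictly convex, so $\bar K(q)$ is strictly
increasing. The product of orthogonal oscillator $1S$ and $2S$ functions changes sign once and
integrates to zero, so $\cK_{1S,2S}\ne0$. Their mixing amplitude diverges logarithmically, and the
second counterterm cannot be omitted.

\section{Numerical analyses}

The omitted channels are important well before the asymptotic region. We show this with
oscillator wave functions, for which the sum over each shell can be done exactly. The numbers
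below are evaluations of closed formulas, and no fit is involved.

Let $F=\exp(-a_kk^2/2)$, where $a_k=0$ gives the standard vertex. Define
\be
G(\omega_B,\omega_C;P)=\sum_{BC}\omega_B^{N_B}\omega_C^{N_C}\,\overline{|h^A_{BC}(\bm P)|^2},
\ee
where the bar is the average over the orientations of $A$. Mehler's formula for the spatial
functions reads
\be
\sum\omega_X^{N}\psi(\bm p)\psi^*(\bm p')=
\frac{\exp\left[-\frac14a_X(\bm p+\bm p')^2-\frac14\bar a_X(\bm p-\bm p')^2\right]}
{[\pi\beta_X^2(1-\omega_X^2)]^{3/2}},\qquad
a_X\beta_X^2=\frac{1}{\bar a_X\beta_X^2}=\frac{1-\omega_X}{1+\omega_X}.
\ee
Put $a_A=\beta_A^{-2}$ and
\begin{gather}
a=a_A+a_k+a_B+a_C,\qquad \bar a=a_A+a_k+\bar a_B+\bar a_C,\qquad
\Delta=\frac32\Big(\frac1a-\frac1{\bar a}\Big),\nonumber\\
\xi=\frac{a_Bx_B+a_Cx_C+a_k}{a},\qquad \kappa=a_Bx_B^2+a_Cx_C^2+a_k-a\xi^2 .
\end{gather}
In $|h|^2$ write the two integration momenta as $\bm q_+\pm\bm q_-$. The exponent becomes
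$-a(\bm q_++\xi\bm P)^2-\bar aq_-^2-\kappa P^2$. The spin sum supplies the factor
$(\bm q_++\bm P)^2-q_-^2$, and a $1P$ parent supplies the further factor
$\frac23a_A(q_+^2-q_-^2)$. The Gaussian integrals give
\be\label{gen}
G=8g^2\left[\frac{a_A}{\pi\beta_B^2\beta_C^2(1-\omega_B^2)(1-\omega_C^2)\,a\bar a}\right]^{3/2}
e^{-\kappa P^2}\,W_A,
\ee
with
\be
W_{1S}=(1-\xi)^2P^2+\Delta,\qquad
W_{1P}=\frac{2a_A}{3}\left[W_{1S}\,(\xi^2P^2+\Delta)-\frac{2\xi(1-\xi)P^2}{a}
+\frac{3}{2a^2}+\frac{3}{2\bar a^2}\right].
\ee
As a check on the normalization, take $\omega_X=a_k=0$, equal widths and $x_B=x_C$. Then
$G_{1S}$ is twelve times the angular average of the squared $J/\psi\to D\bar D$ amplitude in
Eq.~(16) of Ref.~\cite{BS}, whose coupling is $g/\sqrt8$. This agrees with the spin weights
$1:4:7$ of the three ground-state channels.

Now take $a_k=0$, a $1P$ parent and a common width $\beta$. In units of $\beta$, the coefficient of
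$\omega_X$ in Eq.~(\ref{gen}) is
\be\label{shell}
\frac{32g^2}{81\pi^{3/2}}\,e^{-\kappa P^2}
\left[\tau_3^2P^6+\frac23\tau_1\tau_3P^4+\frac{2\tau_2+\tau_1^2}{9}P^2\right].
\ee
Here $\tau_1$, $\tau_2$ and $\tau_3$ are the sum, the sum of squares and the product of the three
numbers $-\xi$, $1-\xi$ and $x_X-\xi$. We use $\mu_c=1.628$, $\mu_u=\mu_d=0.22$ and $\gamma=6.9$,
as in Ref.~\cite{ZX}. For a charmed meson and a nonstrange pair these give $g^2=1.263$,
$x_B=0.881$, $x_C=0.5$, $\xi=0.4603$ and $\kappa=0.3904$. The integral $\mathcal{S}$ of
Eq.~(\ref{shell}) over $\bm P$, and the mean value $\langle P^2\rangle$, are listed in
Table~\ref{tab}.

These two numbers bound the contribution of the shell from below. For real $s>s_0$ under its
thresholds, the kernel $4z/[(z-s_0)(z-s)]$ is decreasing and convex in $z=(E_B+E_C)^2$. Raising all
masses in each multiplet to a common upper value $\bar M_X$ therefore lowers the contribution,
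and makes Eq.~(\ref{shell}) applicable. Since $z$ is concave in $P^2$, the kernel is convex in
$P^2$. Jensen's inequality then gives, for the two flavors $u\bar u$ and $d\bar d$,
\be\label{jensen}
\zeta_{shell}(s)\ge2\mathcal{S}\,\frac{4\bar z}{(\bar z-s_0)(\bar z-s)},\qquad
\bar z=\Big(\sum_X\sqrt{\bar M_X^2+\langle P^2\rangle}\Big)^2 .
\ee

\begin{table}[h]
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$(N_B,N_C)$ & $\mathcal{S}/g^2\beta^2$ & $\langle P^2\rangle/\beta^2$ & $(\bar M_B,\bar M_C)$ &
bound, $\beta=0.4$ & bound, $\beta=0.5$\\
\hline
$(1,0)$ & 3.63 & 10.9 & $(2.50,\,0.96)$ & 0.49 & 0.57\\
$(0,1)$ & 0.711 & 6.54 & $(2.04,\,1.50)$ & 0.13 & 0.16\\
\hline
sum & & & & 0.62 & 0.73\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab}The first excited shell for a charmed $1P$ state with the standard vertex.
The last two columns give the right side of Eq.~(\ref{jensen}) at $\sqrt s=2.335$ and
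$\sqrt{s_0}=1.867$. Masses and $\beta$ are in GeV.}
\end{table}

For comparison, Ref.~\cite{ZX} shifts the Breit-Wigner mass of the charmed $1^3P_0$ state from
$2.400$ to $2.335$. By Eq.~(\ref{prop}) this corresponds to $\mathrm{Re}\,\zeta\simeq0.16$. The
first excited shell alone contributes about four times as much, or more. Our common $\beta$ differs
from the individual values of Ref.~\cite{ZX}, so this comparison indicates only the scale of the
omission. The later shells carry still more strength. For $x_B\to1$, Eq.~(\ref{sumrule}) gives
total strengths proportional to $(N_B+1)(N_B+2)(2N_B+3)$, that is, $1:5:14:30:\cdots$. This is in
line with the large $P$-wave loops found numerically in Ref.~\cite{LAZ}.

Finally, consider the form factor $F=\exp(-2r_q^2k^2/3)$ with $r_q=0.335$~fm~\cite{FS}, for which
$J=0.289~\mathrm{GeV}^5$. With three flavors, $\gamma=6.9$ and $b=0.18~\mathrm{GeV}^2$, we obtain
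$12c_3\simeq4.7~\mathrm{GeV}^{-1}$. Asymptotically, each additional GeV of channels adds about
$4.7$ to the diagonal of $\zeta$. A form factor alone thus leaves a large dependence on the
truncation, which Eq.~(\ref{ren}) removes.

\section{Conclusions}

We have extended the dispersive treatment of the charmed and charmed-strange mesons from a few
channels to all two-meson channels. The total strength grows as $E^8$ with the standard QPC vertex
and as $E^3$ with a form factor, so that five and two subtractions are required. The choice of
channels in a once-subtracted calculation is therefore part of the definition of the model, and
enlarging that choice without limit drives the poles to the subtraction point.

With a form factor, two spin-independent counterterms make the whole once-subtracted propagator
matrix finite. The loop-induced $1^1P_1-1^3P_1$ and $2^3S_1-1^3D_1$ amplitudes are finite without
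them. The mixing mechanism of Ref.~\cite{ZX} thus survives the complete sum, while the overall
downward shift depends on renormalization constants that must be taken from data.

We have not evaluated $\zeta_{fin}$ for the GI spectrum or refitted the masses, and we do not claim
that the all-channel mixing angle is close to the truncated one. For $F=1$ we have found only the
leading divergence. The derivation assumes unscreened linear confinement and the vertex
(\ref{amp}). It does not cover localized~\cite{GeigerIsgur,CPRS}, boosted~\cite{Gao} or
chiral~\cite{NWZ} vertices. As in the Lee model~\cite{Lee}, removing an infinite wave-function
renormalization may produce unphysical poles at large $|s|$, so Eq.~(\ref{ren}) is meant for the
resonance region. Within that region, Eq.~(\ref{main}) provides a way to compute masses, widths and
mixing in which the cutoff error of the self-energy vanishes as $1/\Lambda$.

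\end{document}
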